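\documentclass[aps,pre,10pt,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ob}{\bar{\omega}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Thermoelectric generator at optimal power with arbitrary thermal contacts:\\ exact range of the efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When Joule heating and non-ideal thermal contacts act together, exact expressions for the efficiency at maximum power (EMP) of a thermoelectric generator are available for special configurations. We treat two arbitrary Newtonian contacts, an arbitrary division of the Joule heat and an arbitrary figure of merit $Z$, at any temperature difference. All maximum-power states are parametrized in closed form. At a given optimal current, the EMP rises strictly as contact resistance is moved from the cold side to the hot side. Without heat leak, this yields the exact range of the EMP in closed form. That range is the interval between the endoreversible and exoreversible values only if the Joule heat is fully rectified. With heat leak, we find the necessary and sufficient condition for ideal contacts to give the highest EMP. For a homogeneous material they do so at every temperature ratio if and only if $ZT_h\le 8$. We also settle a question of Apertet \emph{et al.}\ on unequal contacts, whose effect is of second order in the Carnot efficiency and not of third order as had been proposed.
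\end{abstract}
\maketitle

\section{Introduction}

An engine between reservoirs at temperatures $T_h>T_c$ cannot exceed the Carnot efficiency $\eta_C=1-\theta$, where $\theta=T_c/T_h$. How far it falls short when delivering power depends on where its losses occur. The thermoelectric generator (TEG) is a standard test case for this question \cite{Gordon,ApertetPRE}. Its thermoelectric material (TEM) produces Joule heat and leaks heat by conduction, and its contacts with the reservoirs add an external irreversibility.

The efficiency at maximum power (EMP) is well known in two limits. If the only losses are at Newtonian contacts, the generator is endoreversible and has the Curzon--Ahlborn efficiency \cite{Novikov,CA,Agrawal}
\be
\eta_{\rm ext}=1-\sqrt{\theta}.
\label{ext}
\ee
If the contacts are ideal, it is exoreversible, and
\be
\eta_{\rm int}=\frac{\eta_C}{2-(1-\omega)\eta_C+4/(ZT_h)}.
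\label{int}
\ee
Here $Z$ is the figure of merit and $\omega$ is the share of the Joule heat released at the cold end. A homogeneous TEM has $\omega=1/2$, for which Eq.~(\ref{int}) is the classical result \cite{Ioffe}. For $Z\to\infty$ it takes the Schmiedl--Seifert form \cite{SS}.

Less is known between these limits. Apertet \emph{et al.}~\cite{ApertetPRE} studied the crossover for $\omega=1/2$ without heat leak. They found numerically that unequal contacts shift the EMP, and that the better contact belongs on the cold side. They fitted a formula to the shift and left its explanation open. Kaur and Johal \cite{KJ} solved five configurations exactly, also without heat leak. Four have one ideal contact and $\omega=0$ or $1$, and the fifth is fully symmetric. In each of them the EMP lies between $\eta_{\rm ext}$ and $\eta_{\rm int}$. Chakraborty and Johal \cite{CJ} included the heat leak for $\omega=1/2$ and equal contacts, keeping the fluxes to first order in the contact resistance. Yazawa and Shakouri \cite{YS} considered unequal contacts in a different problem, where the leg geometry is optimized together with the load.

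In this work we remove the restrictions of Refs.~\cite{KJ,CJ} on the contacts, on $\omega$ and on $Z$. For a given TEM and given reservoirs, we determine exactly which values of the EMP can occur. For example, a homogeneous TEM without heat leak obeys
\be
\frac{\eta_C}{1+\sqrt{\theta+\dfrac{\eta_C}{4(1+\theta)}}}
\;\le\;\eta^*\;\le\;
\frac{\eta_C}{1+\sqrt{\theta-\dfrac{\theta^2\eta_C}{4(1+\theta)}}}.
\label{homog}
\ee
Both bounds are attained, and both lie strictly outside the interval between $\eta_{\rm int}$ and $\eta_{\rm ext}$. Equations~(\ref{range})--(\ref{Gminus}) give the result for every $\omega$. At finite $Z$, Eq.~(\ref{crit}) decides whether any pair of contacts can give a higher EMP than the ideal pair. The method is to prescribe the optimal current and solve for the contacts. This replaces a quartic equation by a quadratic one.

Section~II sets up the model and the condition for optimal power. Section~III finds all maximum-power states. Sections~IV and V derive the range of the EMP without and with heat leak. Section~VI discusses the behavior near equilibrium and the optimal load, and Section~VII concludes.

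\section{TEG model}

The TEM has a constant Seebeck coefficient $\alpha>0$, resistance $R>0$ and thermal conductance $K\ge0$, so that $Z=\alpha^2/(RK)$. It carries a current $I$, and its ends are at positive temperatures $T_{hM}$ and $T_{cM}$. With $0\le\omega\le1$ and $\ob=1-\omega$, the heat fluxes are
\begin{align}
\dot Q_h&=\alpha T_{hM}I+K(T_{hM}-T_{cM})-\ob RI^2=K_h(T_h-T_{hM}),\label{Qh}\\
\dot Q_c&=\alpha T_{cM}I+K(T_{hM}-T_{cM})+\omega RI^2=K_c(T_{cM}-T_c).\label{Qc}
\end{align}
The contact conductances satisfy $0<K_h,K_c\le\infty$. An infinite value denotes an ideal contact, with no temperature drop. Setting $K=0$ gives the model solved in special cases in Ref.~\cite{KJ}. Setting $\omega=1/2$ and $K_h=K_c$ gives the model approximated in Ref.~\cite{CJ}. The power $P=\dot Q_h-\dot Q_c$ is maximized over $I$, and $\eta^*$ is the value of $P/\dot Q_h$ at the maximum.

We use the following quantities, all with the dimension of temperature:
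\be
\Delta=T_h-T_c,\quad \eps=\frac1Z,\quad z=\frac{RI}{\alpha},\quad
h=\frac{\dot Q_h}{\alpha I},\quad c=\frac{\dot Q_c}{\alpha I},\quad w=h-c.
\ee
Thus $P=\alpha^2zw/R$, and the efficiency is $w/h$. With $\sigma_{h,c}=\alpha^2/(RK_{h,c})$, we also define
\be
x=\frac{\alpha I}{K_h}=\sigma_hz,\qquad y=\frac{\alpha I}{K_c}=\sigma_cz,\qquad k=\frac{K}{\alpha I}=\frac{\eps}{z}.
\ee
Then $T_{hM}=T_h-xh$, $T_{cM}=T_c+yc$ and $T_{hM}-T_{cM}=w+z$. Equations~(\ref{Qh}) and (\ref{Qc}) become
\be
(1+x)h=A\equiv T_h+\eps-\ob z+kw,\qquad
(1-y)c=B\equiv T_c+\eps+\omega z+kw.
\label{AB}
\ee
Since $A-B=\Delta-z$, their difference is
\be
xh+yc=\Delta-z-w.
\label{drop}
\ee

First we locate the states with $P>0$. If such a state had $I<0$, then $w<0$ and hence $T_{hM}<T_{cM}$. Equation~(\ref{Qh}) would give $\dot Q_h<0$, so also $\dot Q_c<0$. But then $T_{hM}\ge T_h>T_c\ge T_{cM}$, a contradiction. Therefore $z,w>0$, and Eq.~(\ref{Qc}) gives $c>0$. Equations~(\ref{AB}) and (\ref{drop}) now require $y<1$ and $z<\Delta$, that is,
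\be
0<z<z_1\equiv\min(\Delta,1/\sigma_c).
\ee
On this interval Eq.~(\ref{AB}) has the unique solution $w=U/N$, where
\begin{align}
U(z)&=(T_h+\eps-\ob z)(1-\sigma_cz)-(T_c+\eps+\omega z)(1+\sigma_hz),\\
N(z)&=(1+\sigma_hz)(1-\sigma_cz)+\eps(\sigma_h+\sigma_c)>0.
\end{align}
Whenever $w>0$, this solution has $c>0$ and $T_{hM}>T_{cM}\ge T_c$, so it is physical.

Next we check that stationarity identifies the optimum. For a number $\Pi>0$, consider the polynomial $H=zU-\Pi N$, whose degree is at most three. Clearly $H(0)<0$. If $z_1=1/\sigma_c$, then $U(z_1)<0$ and $N(z_1)\ge0$. Otherwise $z_1=\Delta$, $U(z_1)\le0$ and $N(z_1)>0$. In both cases $H(z_1)<0$. The number of zeros of $H$ in $(0,z_1)$, counted with multiplicity, is therefore even, and so it is at most two.

Because $U(0)>0$, the set where $zw\ge\Pi$ is a nonempty compact subset of $(0,z_1)$ for small $\Pi$. Hence the power has a maximum. A stationary point with $zw=\Pi>0$ is a double zero of $H$, which forces $H<0$ on the rest of the interval. So there is exactly one stationary point with $P>0$, and it is the global maximum.

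To write down the stationarity condition, define
\be
a=h-\ob z-2kw,\qquad b=c+\omega z-2kw.
\label{ab}
\ee
Multiply Eq.~(\ref{AB}) by $z$ and differentiate with respect to $z$ at fixed contacts. This gives
\be
(1+x)(zh)'=a+k(zw)',\qquad (1-y)(zc)'=b+k(zw)',
\ee
and hence $N(zw)'=a(1-y)-b(1+x)$. A generating state is therefore at maximum power if and only if
\be
\frac{a}{1+x}=\frac{b}{1-y}\equiv\lambda.
\label{opt}
\ee
As $a-b=w-z$, it follows that
\be
w-z=\lambda(x+y).
\label{lam}
\ee
Suppose that $\lambda\le0$. Then $w\le z$, so $b=T_{cM}+2\omega z+k(z-w)>0$, which contradicts Eq.~(\ref{opt}). Thus $\lambda$, $a$ and $b$ are positive at the optimum. Equations~(\ref{drop}) and (\ref{lam}) then show that
\be
w>z,\qquad 0<z<\Delta/2,
\label{zr}
\ee
unless both contacts are ideal. For two ideal contacts $w=z=\Delta/2$, and $w/h$ equals Eq.~(\ref{int}).

We now keep the TEM and the reservoirs fixed and let the contacts vary. From here on, $z$ and $w$ refer to the optimum. There are three cases to consider.

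Case 1. All contact pairs that share a given optimal current, for any $K\ge0$.

Case 2. All contact pairs, for a TEM without heat leak ($K=0$).

Case 3. All contact pairs, for a TEM with heat leak ($K>0$).

\section{Case 1: Given optimal current with $K\ge0$}

Fix $z\in(0,\Delta/2)$, which also fixes $k$. Eliminating $x$ and $y$ between Eqs.~(\ref{AB}) and (\ref{opt}) gives $Acb=Bha$, or
\be
A\,c\,(c+\omega z-2kw)=B\,(c+w)(c+w-\ob z-2kw).
\label{master}
\ee
This equation is quadratic in $c$ and does not contain the contacts. In the range $c>0$, $b>0$, it reads
\be
\Big(1+\frac wc\Big)\Big(1+\frac{w-z}{b}\Big)=1+\frac{\Delta-z}{B}.
\label{ratio}
\ee
Take any $w>z$. As $c$ increases through this range, the left side decreases strictly from $\infty$ to $1$. The right side is independent of $c$ and exceeds $1$. So there is exactly one solution $c(w)$ in the range. Since the range is unbounded above, $c(w)$ is the larger root of Eq.~(\ref{master}). It determines
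\be
\eta^*=\frac{w}{c+w},\qquad x=\frac{A}{c+w}-1,\qquad y=1-\frac Bc.
\label{sol}
\ee
These values satisfy Eqs.~(\ref{AB}) and (\ref{opt}) with $\lambda>0$. In particular $x+y>0$, by Eq.~(\ref{lam}). They describe the optimum of an actual generator precisely when $x\ge0$ and $y\ge0$. By Section~II, every optimum with the given $z$ arises in this way.

We now follow the solution as $w$ increases. Put $f=c/w$, so that
\be
a=(f+1-2k)w-\ob z,\qquad b=(f-2k)w+\omega z.
\ee
Equation~(\ref{master}) states that $\Lambda\equiv(1+1/f)(a/b)(B/A)$ equals $1$. At fixed $w$ we have $\partial_f\Lambda<0$, as in Eq.~(\ref{ratio}). At fixed $f$,
\be
w\,\partial_w\ln\Lambda=\frac{\ob z}{a}+\frac{\omega z}{b}+kw\Big(\frac1B-\frac1A\Big)>0,
\ee
because $A>B>0$. Hence $df/dw>0$. Equation~(\ref{sol}) can be written as
\be
\eta^*=\frac1{1+f},\qquad 1+x=\frac{A/w}{1+f},\qquad 1-y=\frac{B/w}{f}.
\ee
Both $A/w$ and $B/w$ decrease with $w$. It follows that $\eta^*$ and $x$ decrease strictly with $w$, while $y$ increases strictly.

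It remains to find where $x$ and $y$ change sign. At $w=\Delta-z$, Eq.~(\ref{drop}) gives $xw=-(x+y)c$, so $x<0<y$ there. Suppose next that $y\ge0$ for every $w>z$. Then $c\ge B$ and $\lambda\ge b\ge T_c-k(w-z)$. By Eq.~(\ref{lam}), $x+y\to0$ as $w$ decreases to $z$. Meanwhile $h=(1+f)w$ stays bounded, because $f$ is increasing. Equation~(\ref{drop}) gives
\be
\Delta-z-w=(x+y)h-yw\le(x+y)h\to0,
\ee
which contradicts $z<\Delta/2$. So $y<0<x$ for some $w$.

Consequently $y$ has a single zero $w_h$, and $x$ has a single zero $w_c$. Since $x+y>0$, they satisfy $z<w_h<w_c<\Delta-z$. The admissible values are $w_h\le w\le w_c$.

At $w_h$ only the hot contact is non-ideal. There $c=B$ and $\lambda=b$, so Eqs.~(\ref{drop}) and (\ref{lam}) give $h(w-z)=b(\Delta-z-w)$. On expanding, $w_h$ is the positive root of
\be
w^2+\big[2T_c+(3\omega-1)z+k\Delta\big]w-\Delta(T_c+\eps)-\omega z(2\Delta-z)=0.
\label{wh}
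\ee
At $w_c$ only the cold contact is non-ideal. There $h=A$ and $\lambda=a$, so $a(\Delta-z-w)-c(w-z)=0$, which expands to
\be
w^2-\big[2T_h-(3\ob-1)z+k\Delta\big]w+\Delta(T_h+\eps)-\ob z(2\Delta-z)=0.
\label{wc}
\ee
At $w=\Delta-z$ the left side equals $-B(\Delta-2z)<0$, so $w_c$ is the smaller root.

We have shown the following. \emph{The contact pairs with a given optimal current form a single arc, given by Eqs.~(\ref{master}) and (\ref{sol}) for $w_h\le w\le w_c$. As resistance moves along this arc from the cold contact to the hot one, the EMP rises strictly and the maximum power falls strictly.} In particular,
\be
\eta_{\rm cold}(z)\equiv\frac{w_c}{T_h+\eps-\ob z+kw_c}
\;\le\;\eta^*\;\le\;
\frac{w_h}{T_c+\eps+\omega z+(1+k)w_h}\equiv\eta_{\rm hot}(z),
\label{arc}
\ee
and each value in this interval belongs to exactly one pair on the arc. Both ends are continuous in $z$. They meet at $z=\Delta/2$, where $w_h=w_c=\Delta/2$ and $\eta^*=\eta_{\rm int}$.

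\section{Case 2: Arbitrary $K_h$ and $K_c$ with $K=0$}

By Eq.~(\ref{arc}), the attainable values of $\eta^*$ form an interval from $\inf\eta_{\rm cold}$ to $\sup\eta_{\rm hot}$, taken over $0<z\le\Delta/2$. We now evaluate its ends for $\eps=k=0$. Here $h\le T_h$ and $c\ge T_c$, so $0<\eta^*\le\eta_C$. On this range the quantity
\be
\Gamma=\frac{\theta-(1-\eta^*)^2}{\eta^{*2}}=\frac{\theta h^2-c^2}{w^2}
\label{Gdef}
\ee
increases strictly with $\eta^*$. Its inverse is
\be
\eta^*=\frac{\eta_C}{1+\sqrt{\theta-\eta_C\Gamma}},
\label{inv}
\ee
and $\Gamma=0$ corresponds to $\eta_{\rm ext}$. We also introduce
\be
\nu=z/w,\qquad t=\omega+\ob\theta.
\ee

For an ideal cold contact, $c=B=T_c+\omega z$, and Eq.~(\ref{master}) reduces to
\be
T_h(c+\omega z)=h^2-\ob z(w-\omega z).
\ee
Multiply by $\theta$ and use $\theta T_h=c-\omega z$. The left side becomes $c^2-\omega^2z^2$, and we obtain
\be
\Gamma_{\rm hot}=\ob\theta\,\nu-\omega t\,\nu^2.
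\label{Ghot}
\ee
For an ideal hot contact, $h=A=T_h-\ob z$, and Eq.~(\ref{master}) reduces to
\be
c(c+\omega z)=(T_c+\omega z)(h-\ob z).
\ee
Inserting $T_c=\theta(h+\ob z)$ gives
\be
\Gamma_{\rm cold}=-\omega\,\nu+\ob t\,\nu^2.
\label{Gcold}
\ee

In each family $\nu$ is continuous in $z$, does not exceed $1$, and equals $1$ at $z=\Delta/2$. As $z\to0$, Eqs.~(\ref{wh}) and (\ref{wc}) give $w_h\to\sqrt{T_hT_c}-T_c$ and $w_c\to T_h-\sqrt{T_hT_c}$, so $\nu\to0$. Hence $\nu$ takes every value in $(0,1]$, and it only remains to extremize two parabolas. \emph{The exact range of the EMP over all contacts is}
\be
\eta_-\le\eta^*\le\eta_+,\qquad \eta_\pm=\frac{\eta_C}{1+\sqrt{\theta-\eta_C\Gamma_\pm}},
\label{range}
\ee
\emph{where}
\begin{align}
\Gamma_+&=\begin{cases}\ob^2\theta^2/(4\omega t), & \ob\theta<2\omega t,\\ \ob^2\theta-\omega^2, & \text{otherwise},\end{cases}\label{Gplus}\\
\Gamma_-&=\begin{cases}-\omega^2/(4\ob t), & \omega<2\ob t,\\ \ob^2\theta-\omega^2, & \text{otherwise}.\end{cases}\label{Gminus}
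\end{align}
The first lines correspond to $\nu=\ob\theta/(2\omega t)$ and $\nu=\omega/(2\ob t)$, respectively. The second lines correspond to two ideal contacts and give $\eta_{\rm int}$. Every value in Eq.~(\ref{range}) is attained, except $\eta_+$ at $\omega=1$ and $\eta_-$ at $\omega=0$. These two equal $\eta_{\rm ext}$ and are approached as $\nu\to0$.

For fully rectified Joule heat, Eq.~(\ref{range}) becomes
\be
\eta_{\rm ext}<\eta^*\le\frac{\eta_C}{2-\eta_C}\quad(\omega=0),\qquad
\frac{\eta_C}{2}\le\eta^*<\eta_{\rm ext}\quad(\omega=1).
\ee
These are the bounds that Kaur and Johal found with one ideal contact. We see that they hold for any two contacts.

For $0<\omega<1$ and small $\nu$, Eqs.~(\ref{Ghot}) and (\ref{Gcold}) give $\Gamma_{\rm hot}>0>\Gamma_{\rm cold}$. The EMP then takes values on both sides of $\eta_{\rm ext}$. Therefore \emph{the EMP stays between $\eta_{\rm ext}$ and $\eta_{\rm int}$ for all contacts if and only if $\omega=0$ or $\omega=1$.}

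For $\omega=1/2$ the first lines apply at every $\theta$, and
\be
\Gamma_+=\frac{\theta^2}{4(1+\theta)},\qquad \Gamma_-=-\frac{1}{4(1+\theta)}.
\ee
This proves Eq.~(\ref{homog}). Ideal contacts have $\Gamma=-\eta_C/4$, so $\eta_-<\eta_{\rm int}<\eta_{\rm ext}<\eta_+$. At $\theta=1/2$ these four values are $0.2835$, $0.2857$, $0.2929$ and $0.2955$. The low-dissipation bounds $\eta_C/2$ and $\eta_C/(2-\eta_C)$ \cite{LD} are $0.25$ and $0.3333$ at the same $\theta$.

A simple example can be checked directly from the model. Take $\omega=1/2$, $T_h=620$~K, $T_c=360$~K, $RK_h/\alpha^2=200$~K and an ideal cold contact. With temperatures in kelvin,
\be
zh=\frac{620z-z^2/2}{1+z/200},\qquad zc=360z+\frac{z^2}{2}.
\ee
Both have slope $400$ at $z=40$, which is therefore the optimum. There $h=500$ and $c=380$. So $\eta^*=0.24$, whereas $\eta_{\rm ext}\approx0.238$ and $\eta_{\rm int}\approx0.234$.

\section{Case 3: Arbitrary $K_h$ and $K_c$ with $K>0$}

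Now let $\eps>0$. By Eq.~(\ref{arc}), the highest EMP is found by minimizing $F=1/\eta_{\rm hot}-1$ over $0<z\le\Delta/2$. Put $\tau=T_c+\eps$ and define the polynomials
\be
S=\tau+\omega z,\qquad E=\Delta\tau+\omega z(2\Delta-z),\qquad
\beta=\eps\Delta+2T_cz+(3\omega-1)z^2.
\ee
Then Eq.~(\ref{wh}) reads $w_h^2+\beta w_h/z=E$, and
\be
F(z)=\frac{\eps}{z}+\frac{S}{w_h}.
\label{F}
\ee
Since $E>0$ for $0<z\le\Delta$, the function $F$ is analytic on $(0,\Delta/2]$, including the right end. It diverges as $z\to0$, so it has a minimum. The attainable values of the EMP thus fill an interval $0<\eta^*\le\eta_{\max}$.

To locate the minimum, we count the solutions of $F(z)=f$ for a given $f>0$. The ratio $u=S/w_h$ is the positive root of $Eu^2-\beta Su/z-S^2=0$. Call the other root $u_-$, which is negative. Substituting $u=f-\eps/z$ in this quadratic and multiplying by $z^2$ gives
\be
G_f(z)\equiv E(fz-\eps)^2-\beta S(fz-\eps)-z^2S^2
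=z^2E\,\big[f-F(z)\big]\Big(f-\frac{\eps}{z}-u_-\Big).
\label{G}
\ee
For $\eps/f<z\le\Delta/2$ the last factor is positive. There $G_f$ has the same sign and the same zeros as $f-F$, with the same multiplicities. For $z\le\eps/f$, Eq.~(\ref{F}) gives $F>f$ directly.

As a polynomial in $z$, $G_f$ has degree at most four, and
\be
G_f(0)=2\Delta\tau\eps^2>0,\qquad G_f(\eps/f)=-(\eps S/f)^2<0.
\ee
So one zero lies in $(0,\eps/f)$. If $\omega=0$, the degree is at most three. If $\omega>0$, consider $z=-\tau/\omega$. There $S=0$ and $E=-\Delta\tau-\tau^2/\omega$, so $G_f<0$ and a second zero is negative. In either case $G_f$ has at most two zeros in $z>\eps/f$, counted with multiplicity.

Suppose that $F'(z_0)=0$ for some $z_0\in(0,\Delta/2]$, and take $f=F(z_0)$. Then $z_0$ is a double zero of $G_f$, and there is no other zero beyond $\eps/f$. Hence $G_f<0$ at all other $z\ge\eps/f$. This shows that any stationary point of $F$ is its strict global minimum on $(0,\Delta/2]$. In particular, there is at most one stationary point.

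The sign of $F'(\Delta/2)$ now decides the problem. If it is positive, the minimum is interior and unique. If it is zero, $\Delta/2$ is the strict global minimum. If it is negative, an interior minimum would be followed by an interior maximum, which would be a second stationary point. So $\Delta/2$ is again the only minimum.

Let $d=\Delta/2$. Implicit differentiation of Eq.~(\ref{wh}) at $z=w_h=d$, together with Eq.~(\ref{F}), gives
\be
w_h'=\frac{\ob d+2\eps}{2\tau+(3\omega+1)d},\qquad
d^2F'(d)=\omega d-\eps-(\tau+\omega d)\,w_h'.
\ee
Combining the two,
\be
\big[2\tau+(3\omega+1)d\big]d^2F'(d)
=\omega^2\Delta^2+\tfrac12(3\omega-1)T_c\Delta-\big[4T_c+(1+\omega)\Delta\big]\eps-4\eps^2.
\ee
We multiply by $Z^2$ and recall that $\eta^*$ is strictly monotonic along each arc of Section~III. The result is as follows.

\emph{Exactly one pair of contacts attains $\eta_{\max}$, and its cold contact is ideal. Its hot contact is also ideal, so that $\eta^*\le\eta_{\rm int}$ for all contacts, if and only if}
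\be
\eta_C\Big[\omega^2\eta_C+\tfrac12(3\omega-1)\theta\Big](ZT_h)^2\;\le\;\big[4\theta+(1+\omega)\eta_C\big]ZT_h+4.
\label{crit}
\ee
When Eq.~(\ref{crit}) fails, the best hot contact has a finite conductance and $\eta_{\max}=1/(1+f)>\eta_{\rm int}$. Here $(f,z)$ is the only solution of $G_f=\partial_zG_f=0$ with $f>0$ and $\eps/f<z<\Delta/2$. The conductance follows from Eq.~(\ref{sol}) at $w=w_h$.

We have no closed form for $\eta_{\max}$ in this last regime, but Section~IV supplies an explicit bound. At fixed $z$ and $w$, the left side of Eq.~(\ref{wh}) has $\eps$-derivative $\Delta(w-z)/z$, which is nonnegative at $w_h$. Its $w$-derivative at $w_h$ is positive. So $w_h$ does not increase with $\eps$, and $F$ increases strictly. It follows that $\eta_{\max}<\eta_+$ for every finite $Z$. Since $F$ is continuous in $\eps$ at each $z$, $\eta_{\max}$ rises to $\eta_+$ as $Z\to\infty$.

For a homogeneous TEM, Eq.~(\ref{crit}) simplifies to
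\be
\eta_C\le\frac{16\,(ZT_h+1)}{ZT_h\,(ZT_h+10)}.
\label{eight}
\ee
The right side is at least $1$ exactly when $ZT_h\le8$. Thus \emph{for $\omega=1/2$, the ideal-contact value $\eta_{\rm int}$ bounds the EMP for all contacts and all temperature ratios if and only if $ZT_h\le8$.} At a given temperature ratio the threshold is higher. For $\theta=1/2$ it is $ZT_h=11+\sqrt{153}\approx23.4$.

\section{Discussion}

We first compare with the earlier results near equilibrium, which assume $K=0$. Following Ref.~\cite{KJ}, let $v$ be the ratio of external to internal thermal conductance. Let $s$ be the share of the contact resistance on the hot side. Explicitly,
\be
\frac1{K_{\rm ext}}=\frac1{K_h}+\frac1{K_c},\qquad
v=\frac{RK_{\rm ext}}{\alpha^2T_h\,t},\qquad s=\frac{K_{\rm ext}}{K_h}.
\ee
For $K=0$, Eq.~(\ref{master}) can be rearranged as
\be
\frac{(1-\eta^*)^2}{\theta}=\frac{1+\omega z/T_c}{1+\omega z/c}\;\frac{1-\ob z/h}{1-\ob z/T_h}.
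\label{X}
\ee
Let $\Delta\to0$ with the TEM, the contacts and $T_h=T$ fixed. By Eq.~(\ref{zr}), $x$, $y$ and $z$ are $O(\Delta)$. To first order, Eq.~(\ref{AB}) gives $T_h-h=Tx+\ob z$ and $c-T_c=Ty+\omega z$. Equation~(\ref{X}) then yields
\be
\theta-(1-\eta^*)^2=\frac{\ob z(Tx+\ob z)-\omega z(Ty+\omega z)}{T^2}+O(\eta_C^3).
\ee
To leading order, therefore, $\eta^*=\eta_C/2$ and $w=\Delta/2$. To the same order $\lambda=T$, $Tx=sz/v$ and $Ty=(1-s)z/v$, so Eq.~(\ref{lam}) gives $z=vw/(1+v)$. Substitution in Eqs.~(\ref{Gdef}) and (\ref{inv}) gives
\be
\eta^*=\frac{\eta_C}{2}+\frac{\eta_C^2}{8}\left\{1+\frac{v\,[\,s-\omega+(1-2\omega)v\,]}{(1+v)^2}\right\}+O(\eta_C^3).
\label{series}
\ee
At $v=1$ the quadratic coefficient is $(5+s-3\omega)/32$. This single expression contains the steps of $1/32$ and $3/32$ noticed in Ref.~\cite{KJ}, as Table~\ref{tab} shows.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
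\hline
Non-ideal contact & $s$ & $\omega$ & Exact $\Gamma$ & Coefficient of $\eta_C^2$ at $v=1$\\
\hline
hot & $1$ & $0$ & $\theta\nu$ & $6/32$\\
cold & $0$ & $1$ & $-\nu$ & $2/32$\\
hot & $1$ & $1$ & $-\nu^2$ & $3/32$\\
cold & $0$ & $0$ & $\theta\nu^2$ & $5/32$\\
\hline
hot & $1$ & $1/2$ & $[2\theta\nu-(1+\theta)\nu^2]/4$ & $9/64$\\
cold & $0$ & $1/2$ & $[-2\nu+(1+\theta)\nu^2]/4$ & $7/64$\\
\hline
\end{tabular}
\caption{Generators with one ideal contact and $K=0$. The EMP follows from $\Gamma$ through Eq.~(\ref{inv}). The first four rows are the one-sided configurations of Ref.~\cite{KJ}, and their coefficients agree with those reported there. The last two rows attain the bounds in Eq.~(\ref{homog}), at $\nu=\theta/(1+\theta)$ and $\nu=1/(1+\theta)$ respectively.}
\label{tab}
\end{table}

Equation~(\ref{series}) also answers the question of Apertet \emph{et al.}~\cite{ApertetPRE}. They took $\omega=1/2$ and varied the contrast $\Psi=(K_h-K_c)/(K_h+K_c)=1-2s$ at fixed $K_{\rm ext}$. From their numerical data they proposed a shift $2\Psi v\eta_C^3/(1+v)^2$ of the EMP. This would preserve the coefficient $1/8$ known for symmetric engines \cite{ELV}. The actual shift is
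\be
\eta^*(\Psi)-\eta^*(0)=-\frac{\Psi\,v}{16(1+v)^2}\,\eta_C^2+O(\eta_C^3).
\label{shift}
\ee
The linearity in $\Psi$ and the dependence on $v$ are as they guessed. The sign in Eq.~(\ref{shift}) agrees with their observation that the better contact belongs on the cold side. However, the shift is of second order, and the quadratic coefficient ranges from $7/64$ to $9/64$. Their example used reservoirs at $295$~K and $305$~K. There $2\eta_C$ happens to be close to $1/16$, so the two formulas have nearly the same magnitude.

Section~III shows that this placement rule holds at every $\theta$, $\omega$ and $Z$, provided generators are compared at equal optimal current. At equal $K_{\rm ext}$ it can fail far from equilibrium. To see this, take $K=0$ and $\omega=1$, and let $R\to0$ at fixed contacts. Equation~(\ref{X}) gives $(1-\eta^*)^2/\theta=1+zy/T_c+O(R^2)$, with $z=RK_{\rm ext}(x+y)/\alpha^2$. In the limit, $1-y=\sqrt\theta\,(1+x)$, so $x+y=(1-y)(\theta^{-1/2}-1)$. The first-order loss of efficiency is thus proportional to $y(1-y)$. As the resistance moves to the cold side, $y$ grows from $0$ to $1-\sqrt\theta$. The loss is therefore not monotonic when $\theta<1/4$.

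\subsection{Load resistance at optimal power}

In practice the current is set by a load, with $P=I^2R_{\rm load}$. Hence $R_{\rm load}/R=w/z$, and the parameter $\nu$ of Section~IV is the measurable ratio $R/R^*_{\rm load}$. Equation~(\ref{lam}) becomes the exact matching condition
\be
R^*_{\rm load}=R+\frac{\alpha^2\lambda}{K_{\rm ext}},\qquad
\lambda=\frac1\alpha\frac{d\dot Q_h}{dI}\bigg|_{I^*}>0.
\ee
The idea that thermal contacts act as an additional electrical resistance is taken from Apertet \emph{et al.}~\cite{ApertetEPL}. In the first two rows of Table~\ref{tab}, $\lambda$ equals $T_c$ and $T_h$ respectively. Both give $R^*_{\rm load}=R(1+1/v)$, in agreement with Ref.~\cite{KJ}.

The solution of Section~III can also be read as a measurement procedure. Suppose that the parameters of the TEM and the reservoir temperatures are known. The current and voltage at maximum power give $z$ and $w$. Equations~(\ref{master}) and (\ref{sol}) then determine $\eta^*$, $K_h$ and $K_c$ uniquely, with no measurement of heat flux.

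\section{Conclusion}

We have found all maximum-power states of a constant-property TEG with Joule heating, heat leak and two Newtonian contacts. At a given optimal current, the EMP is largest when all contact resistance is on the hot side and smallest when it is all on the cold side. Without heat leak, this leads to the closed-form range in Eq.~(\ref{range}). The endoreversible and exoreversible values are its two ends only for fully rectified Joule heat.

With heat leak, Eq.~(\ref{crit}) states exactly when ideal contacts give the highest EMP. For a homogeneous material with $ZT_h\le8$, which includes the materials in present use, the classical ideal-contact formula is a rigorous upper bound within this model. Beyond the threshold, some resistance at the hot contact raises the EMP. The derivation relies on temperature-independent coefficients and on Newton's law. It does not cover the Thomson effect or radiative contacts.

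\end{document}
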